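\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}

\begin{document}

\title{Orbitally Excited Heavy Quarkonium Production through Three-Body Recombination\\ in $e^+e^-$ Annihilation around the $Z^0$ Peak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the channel $e^+e^-\to\gamma^*/Z^0\to H+Q\bar Q$ for a quarkonium $H$ with any orbital angular momentum $L\ge1$. Calculations in non-relativistic QCD give a cross section of order $\alpha_s^2v^{2L+3}$. We show that, for weakly coupled quarkonium, the region in which one open heavy quark moves together with the pair adds a finite and strictly positive term of order $\alpha_s^2v^6$ for every such $L$. For $P$ waves this is a correction of relative order $v$, one power earlier than the known relativistic corrections. For $D$ waves and all higher waves it is the leading term. We obtain its short-distance coefficients in closed form, exactly in $m_Q^2/s$, for the vector and axial currents. They multiply three matrix elements of a three-body Coulomb problem. We derive the large-momentum behavior of the corresponding amplitudes for all $L$, but do not evaluate the matrix elements numerically. The new term populates the spin-triplet states in proportion to $2J+1$ and gives a peak at two thirds of the beam energy. At high energy its singlet-to-triplet ratio is at most $11/8$, and is of order $1/N^2$ for a large number of colors $N$.
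\end{abstract}

\maketitle

\section{Introduction}

An $e^+e^-$ collider running at the $Z^0$ peak would produce large samples of charmonium and bottomonium in a clean environment. It would therefore be a good place to test the factorization formalism of non-relativistic QCD (NRQCD)~\cite{BBL}. In this formalism a cross section is a sum of short-distance coefficients multiplied by matrix elements of a heavy quark pair, ordered in powers of the heavy quark velocity $v$.

Sun, Wu, Chen, Jiang and Yang~\cite{Sun} calculated the channels $e^+e^-\to H+Q\bar Q$ and $H+gg$ at leading order. They found that the first channel dominates and that the $P$-wave states contribute sizably to it. They also observed an approximate ``spin degeneracy'', $\sigma(\eta_c)\simeq\sigma(J/\psi)$ and $\sigma(\chi_{c0})\simeq\sigma(\chi_{c1})$. The high-energy limit is described by the heavy quark fragmentation functions for $S$, $P$ and $D$ waves~\cite{BCY,Yuan,CY}.

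These predictions have since been refined. Next-to-leading order (NLO) QCD corrections are available for the $S$-wave rates and fragmentation functions~\cite{LiWang,etaNLO,ffNLO}, and have been studied for $Z^0\to\chi_Q+X$~\cite{chiNLO}. Relativistic corrections have been calculated through relative order $v^4$ for $S$ waves~\cite{Cui4} and through relative order $v^2$ for $P$ waves~\cite{CuiP}. In all of this work the bound state is formed from an isolated pair, so an $L$-wave state is produced at order $v^{2L+3}$.

The channel $H+Q\bar Q$ contains two more heavy particles, and one of them can be slow in the rest frame of the pair. Nayak, Qiu and Sterman~\cite{NQS1,NQS2} showed that such a spectator can turn a color-octet pair into a singlet, and called this color transfer. For a spectator that is faster than the internal motion of the pair, they found infrared poles that no single-pair matrix element absorbs. They gave an order-of-magnitude estimate of the effect and noted that it survives at high energy. They also pointed out that three-fermion operators might describe comparable velocities, but left that three-body problem open. The need for matrix elements with additional heavy quarks is repeated in the review~\cite{review}. Rescattering on a comoving color field had been proposed earlier by Hoyer and Peign\'e~\cite{HP}.

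In this paper we treat the region of comparable velocities, i.e. the process
\begin{equation}
e^+e^-\to\gamma^*/Z^0\to(QQ\bar Q)+\bar Q\to H(n\,{}^{2S+1}L_J)+Q+\bar Q
\end{equation}
and its charge conjugate. We work in the weak-coupling regime $m\gg mv\gg mv^2\gg\Lambda_{\rm QCD}$, where $m$ is the heavy quark mass, and keep $s/m^2$ fixed. For every $n$ and every $L\ge1$ we find
\begin{equation}
\sigma=\sigma_2+\sigma_3,\qquad
\sigma_2={\cal O}(\alpha_s^2v^{2L+3}),\qquad
\sigma_3\propto\alpha_s^2v^6,\qquad \sigma_3>0 .
\label{main}
\end{equation}
Here $\sigma_2$ is the usual two-body result and $\sigma_3$ is given by Eq.~(\ref{sigma3}) below. Thus the corrections to the $P$-wave cross sections of Ref.~\cite{Sun} begin at relative order $v$. For $L\ge2$, the usual leading-order result is not the leading term of the velocity expansion.

Section II derives the factorized form of $\sigma_3$, its short-distance amplitudes, and the finiteness and positivity of its matrix elements. Section III gives the cross sections and the spin relations, and Sec.~IV is a summary. Two calculations are collected in the appendices.

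\section{Formulation and Technique}

In this section and in the appendices we set $m=1$. We write $\alpha_s$ for the coupling at the hard scale and $\alpha=\alpha_s(mv)$ for the coupling in the Coulomb potential. The Bohr momentum is $\gamma=mv=mC_F\alpha/2$, with $C_F=(N^2-1)/(2N)$ and $N\ge3$.

\subsection{Factorization in the three-body region}

We divide the phase space into regions, as in the threshold expansion~\cite{BS}.

Suppose first that both open quarks have momenta of order $m$ or more in the rest frame of $H$. This region gives $\sigma_2$. Each unit of $L$ must be supplied by a derivative in the pair operator or by a multipole transition, and either costs at least a factor $v$ in the amplitude. The color-singlet and color-octet terms are therefore all ${\cal O}(v^{2L+3})$, up to logarithms~\cite{BBL,CY}.

Suppose next that the open quark has momentum of order $mv$. We label the two quarks $1,2$, the comoving antiquark $3$, and the recoiling antiquark $4$. The hard amplitude varies on the scale $m$, so at leading order it can be evaluated at $p_1=p_2=p_3=p$. It then creates the three particles at one point.

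Let $\bm r=\bm x_2-\bm x_3$ and $\bm\rho=\bm x_1-(\bm x_2+\bm x_3)/2$, with conjugate momenta $\bm q$ and $\bm K$. The three particles evolve with the leading-order Hamiltonian of potential NRQCD~\cite{pNRQCD},
\begin{equation}
{\cal H}={\cal H}_0+V,\qquad
{\cal H}_0=\bm q^2+\frac34\bm K^2+\frac{\alpha\,T_2\!\cdot\!T_3}{r},\qquad
V=\frac{\alpha\,T_1\!\cdot\!T_2}{|\bm\rho-\bm r/2|}+\frac{\alpha\,T_1\!\cdot\!T_3}{|\bm\rho+\bm r/2|}.
\label{ham}
\end{equation}
For $K\sim\gamma$ all terms in ${\cal H}$ have the same size, so $V$ must be kept to all orders. The following effects are of higher order.
\begin{itemize}
\item Each relative momentum in the expansion of the hard amplitude costs a factor $v$. The ultraviolet-divergent parts of such terms belong to the first region.
\item Spin-dependent, annihilation and relativistic terms in ${\cal H}$ are of relative order $v^2$.
\item Ultrasoft gluons and antiquark $4$ couple at leading order to $T_1+T_2+T_3$, which commutes with ${\cal H}$. They do not change the probability of forming $H$. Their dipole couplings are suppressed by the cluster size $1/(mv)$ times the ultrasoft momentum $mv^2$.
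\end{itemize}

The cluster is a color triplet with index $i$. A basis is given by the states in which the pair $(23)$ is a singlet or an octet,
\begin{equation}
|{\bf1}\rangle=\frac{\delta_{i_1i}\,\delta_{i_2i_3}}{\sqrt N},\qquad
|{\bf8}\rangle=\sqrt{\frac2{C_F}}\;T^a_{i_1i}T^a_{i_2i_3}.
\end{equation}
In this basis $T_2\!\cdot\!T_3={\rm diag}(-C_F,1/2N)$. The color Fierz identity gives the operator that exchanges the colors of the two quarks,
\begin{equation}
P^c=\begin{pmatrix}1/N&\zeta\\ \zeta&-1/N\end{pmatrix},\qquad \zeta=\sqrt{1-1/N^2}.
\end{equation}
From $T_1\!\cdot\!T_2=(P^c-1/N)/2$ and $T_1\!\cdot\!T_3=P^c\,T_2\!\cdot\!T_3\,P^c$ we obtain
\begin{equation}
T_1\!\cdot\!(T_2+T_3)=\begin{pmatrix}0&0\\0&-N/2\end{pmatrix},\qquad
T_1\!\cdot\!(T_2-T_3)=\begin{pmatrix}0&\zeta\\ \zeta&d_N\end{pmatrix},\qquad
d_N=\frac{N^2-4}{2N}.
\label{color}
\end{equation}

Let $|nLM,\bm K;{\rm out}\rangle$ be the outgoing eigenstate of ${\cal H}$ in which the pair $(23)$ is a bound singlet and quark $1$ has relative momentum $\bm K$. The pair has unit-normalized wave function $\psi=R(r)Y_{LM}$ and energy $-\kappa^2$, with $\kappa=\gamma/n$. The plane waves are normalized to $(2\pi)^3\delta^3(\bm K-\bm K')$. The bound state is neutral, so this channel has no long-range Coulomb phase.

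With $|0\rangle$ denoting the position eigenstate $\bm r=\bm\rho=0$, we define the direct and exchange amplitudes
\begin{equation}
f=\langle nLM,\bm K;{\rm out}|0,{\bf8}\rangle,\qquad
\tilde f=\langle nLM,\bm K;{\rm out}|P^c|0,{\bf8}\rangle .
\end{equation}
Writing $\langle a,b\rangle=\sum_M\int d^3K\,a^*b/(2\pi)^3$ and $\|a\|^2=\langle a,a\rangle$, we introduce
\begin{equation}
W_1=\|f\|^2,\qquad W_2=\|\tilde f\|^2,\qquad W_3={\rm Re}\,\langle f,\tilde f\rangle .
\label{W}
\end{equation}
These are vacuum matrix elements of six-fermion operators without derivatives.

Eight tree diagrams contribute to the hard amplitude. Four have the fermion lines $(14)(23)$, and hence the color factor $\sqrt{C_F/2}\,|{\bf8}\rangle$. We call their sum $g_s^2X$, with the color factor and the electroweak coupling removed. The other four follow by $1\leftrightarrow2$ with a minus sign. The amplitude for $H+Q+\bar Q$ is therefore
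\begin{equation}
{\cal M}=g_s^2\sqrt{\frac{C_F}{2m}}\;\Pi_S\left(f\,X-\tilde f\,P^sX\right),
\label{fact}
\end{equation}
where $P^s$ exchanges the spins of the two quarks and $\Pi_S$ projects the pair $(23)$ on spin $S$. The factor $m^{-1/2}=[(4m)(2m)/(2m)^3]^{1/2}$ converts the normalization of the states. In this region the phase space becomes
\begin{equation}
d\Phi_3=d\Phi_2\;\frac{6m}{(4m)(2m)}\,\frac{d^3K}{(2\pi)^3},
\label{ps}
\end{equation}
where $d\Phi_2$ is the two-body phase space for masses $3m$ and $m$.

\subsection{Short-distance amplitudes}

In the cluster rest frame we take $p=(1,\bm0)$ and $p_4=p'=(E,0,0,-P)$. We use
\begin{equation}
s=6E+10,\qquad a_\pm=\sqrt{E\pm1},\qquad P=a_+a_-,\qquad \tau=\frac1{E+1}=\frac6{s-4}.
\end{equation}
The vertex is $\Gamma=\slashed\epsilon$ for the vector current (V) and $\Gamma=\slashed\epsilon\gamma_5$ for the axial current (A). The polarization is transverse (T), $\epsilon=(0,1,0,0)$, or longitudinal (L), $\epsilon=(P,0,0,-E-3)/\sqrt s$. The second transverse state follows by a rotation about the $z$ axis.

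The current couples either to the line $(14)$ or to the line $(23)$. Thus $X={\cal A}_{\rm I}+{\cal A}_{\rm II}$, with
\begin{align}
{\cal A}_{\rm I}&=\frac14\,\bar u_1\left[\slashed J\,\frac{3\slashed p+1}{8}\,\Gamma+\Gamma\,\frac{-2\slashed p-\slashed p'+1}{4+4E}\,\slashed J\right]v_4,
& J^\mu&=\bar u_2\gamma^\mu v_3,\label{AI}\\
{\cal A}_{\rm II}&=\frac1{2+2E}\,\bar u_2\left[\slashed J'\,\frac{2\slashed p+\slashed p'+1}{4+4E}\,\Gamma+\Gamma\,\frac{-2\slashed p-\slashed p'+1}{4+4E}\,\slashed J'\right]v_3,
& J'^\mu&=\bar u_1\gamma^\mu v_4 .\label{AII}
\end{align}

Let $\xi_{1,2}$ and $\eta_{3,4}$ be the Pauli spinors, let $\sigma_\mu=(1,\bm\sigma)$, and let $j_\mu=\xi_2^\dagger\sigma_\mu\eta_3$. Then $j_0$ is the spin-singlet component of the pair and $\bm j$ is the spin-triplet component. Appendix A reduces the amplitude to
\begin{equation}
X=\frac{\sqrt2\,A}{8}\sum_{\mu=0,x,y,z}c_\mu\,j_\mu\;\xi_1^\dagger\sigma_\mu U\eta_4,
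\label{X}
\end{equation}
where the numbers $A$ and $c_\mu$ and the unitary matrix $U$ are listed in Table~\ref{tabc}.

The spin Fierz identity reads
\begin{equation}
(\xi_1^\dagger\sigma_\nu\eta_3)(\xi_2^\dagger O\eta_4)=\frac12\sum_\mu j_\mu\,\xi_1^\dagger\sigma_\nu\sigma_\mu O\eta_4 .
\end{equation}
It shows that $P^sX$ also has the form (\ref{X}), with $c_\mu$ replaced by
\begin{equation}
\tilde c_0=\tfrac12(c_0+c_x+c_y+c_z),\qquad
\tilde c_x=\tfrac12(c_0+c_x-c_y-c_z)\quad\text{and cyclically}.
\end{equation}
The sum over spins is then
\begin{equation}
\sum_M\int\!\frac{d^3K}{(2\pi)^3}\sum_{\rm spins}\left|\Pi_S(fX-\tilde fP^sX)\right|^2=\frac{A^2}{8}\,{\cal N}^{(S)},
\label{spinsum}
\end{equation}
where
\begin{equation}
{\cal N}^{(0)}=\|c_0f-\tilde c_0\tilde f\|^2,\qquad
{\cal N}^{(1)}=\sum_{i=x,y,z}\|c_if-\tilde c_i\tilde f\|^2 .
\label{N}
\end{equation}

\begin{table}[htb]
\begin{tabular}{|c||c|c|c|c|}
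\hline
 & $A$ & $U$ & $(c_0;\,c_x,c_y,c_z)$ & $2(\tilde c_0;\,\tilde c_x,\tilde c_y,\tilde c_z)$\\
\hline\hline
VT & $a_-$ & $\sigma_z\sigma_x$ & $(-4\tau;\,1-2\tau,\,1+2\tau,\,3+2\tau)$ & $(5-2\tau;\,-3-10\tau,\,-3-2\tau,\,1-2\tau)$\\
\hline
VL & $a_-$ & $1$ & $\sqrt s\,\tau\,(0;\,1,1,-1)$ & $\sqrt s\,\tau\,(1;\,1,1,-3)$\\
\hline
AT & $a_+(1-2\tau)$ & $\sigma_x$ & $(0;\,1,\,1+4\tau,\,3)$ & $(5+4\tau;\,-3-4\tau,\,-3+4\tau,\,1-4\tau)$\\
\hline
AL & $a_+(1-2\tau)$ & $-\sigma_z$ & $(8/\sqrt s)\,(0;\,1,1,0)$ & $(8/\sqrt s)\,(2;\,0,0,-2)$\\
\hline
\end{tabular}
\caption{Short-distance amplitudes for $e^+e^-\to(QQ\bar Q)+\bar Q$, in units $m=1$.}
\label{tabc}
\end{table}

\subsection{Three-body matrix elements}

At fixed $N$, the Hamiltonian (\ref{ham}) contains the single scale $\gamma$. Hence $f$ and $\tilde f$ equal $\gamma^{3/2}$ times functions of $\bm K/\gamma$, and
\begin{equation}
W_k=\gamma^6\,w_k(n,L,N),
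\label{scal}
\end{equation}
with pure numbers $w_k$. The power of $\gamma$ does not depend on $L$, because the pair can exchange orbital angular momentum with quark $1$ at no parametric cost.

This scaling argument is useful only if the $w_k$ are finite and do not vanish. Both properties depend on the behavior of the amplitudes at $K\gg\gamma$, which we now derive.

\subsubsection{Large relative momentum}

Let $\bm w=3\bm K/2$ be the velocity of quark $1$ relative to the pair, and let $\ell=\ln(K^2/\gamma^2)$. For $K\gg\gamma$ we can expand in $V$, each further order costing a factor $\alpha/w$ times at most one logarithm. In the interaction picture of ${\cal H}_0$,
\begin{equation}
f=\langle\psi,\bm K,{\bf1}|\,{\rm T}\exp\Big[-i\int_0^\infty\!dt\,V(t)\Big]|0,{\bf8}\rangle ,
\end{equation}
and similarly for $\tilde f$.

The time integrals converge at both ends. For $t\ll1/K^2$ all separations are of order $\sqrt t$, so $\int dt\,V\sim\alpha\sqrt t$. For $t\gg1/\gamma^2$, Eq.~(\ref{color}) shows that the last exchange is an octet-to-singlet transition. It falls as $1/t^2$, and it oscillates with a frequency of at least $\kappa^2$ because the octet potential is repulsive.

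Logarithms can therefore arise only from the window $1/K^2\ll t\ll1/\gamma^2$. There the following simplifications hold.
\begin{itemize}
\item We have $\bm\rho(t)=\bm\rho+\bm wt$ and $\bm\rho|0\rangle=0$. Thus $\bm\rho(t)\to\bm wt$, with corrections of relative order $1/(K^2t)$ from commutators.
\item The pair has size $\sqrt t\ll1/\gamma$. Thus $\bm r(t)=\bm r+2\bm qt$ and $R(r)=R^{(L)}(0)\,r^L/L!$, with corrections of relative order $\gamma\sqrt t$.
\item The multipole expansion of $V$ is an expansion in $r/\rho\sim1/(K\sqrt t)$. To reach angular momentum $L$ from the point source, the total degree in $\bm r(t)$ must be at least $L$. At degree $L$, a commutator $[r_i,q_j]$ leaves a polynomial of degree $L-2$, which cannot contribute. Thus $\bm r(t)\to2\bm qt$.
\end{itemize}
Each correction is a power of $1/(K^2t)$ or of $\gamma^2t$. It contributes only at one end of the window, and so loses at least one logarithm.

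In the window we therefore have $V(t)=\Omega(\bm q)/t$, where
\begin{equation}
\Omega=\alpha\left[u_+\,T_1\!\cdot\!(T_2+T_3)+u_-\,T_1\!\cdot\!(T_2-T_3)\right],\qquad
u_\pm=\frac12\left(\frac1{|\bm w-\bm q|}\pm\frac1{|\bm w+\bm q|}\right).
\end{equation}
The leading logarithms are those of $\exp(-i\ell\,\Omega)$, taken at degree $L$ in $\bm q$. The function $u_+$ is even in $\bm q$, while
\begin{equation}
u_-=\sum_{l\ {\rm odd}}\frac{q^l\,P_l(\hat{\bm q}\cdot\hat{\bm K})}{w^{l+1}} .
\end{equation}
We will need the overlap ${\cal P}_M=\langle\psi|q^LP_L(\hat{\bm q}\cdot\hat{\bm K})|0\rangle$. The harmonic polynomial $h(\bm r)=r^LP_L(\cos\theta)$ obeys $h(\nabla)h(\bm r)=(2L-1)!!$, which gives
\begin{equation}
\sum_M|{\cal P}_M|^2=\frac{2L+1}{4\pi}\,k_L^2\,|R^{(L)}(0)|^2,\qquad k_L=\frac{(2L-1)!!}{L!}.
\end{equation}
This is nonzero for every Coulomb bound state.

\emph{Odd $L$.} One exchange is enough. Equation~(\ref{color}) gives $\langle{\bf1}|\Omega|{\bf8}\rangle=\alpha\zeta u_-$ and $\langle{\bf1}|\Omega|{\bf1}\rangle=0$. Since $P^c|{\bf8}\rangle=\zeta|{\bf1}\rangle-|{\bf8}\rangle/N$, we find
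\begin{equation}
f=-i\,\frac{\alpha\,\zeta\,{\cal P}_M}{w^{L+1}}\,\big[\ell+{\cal O}(1)\big],\qquad
\frac{\tilde f}{f}\to-\frac1N .
\label{odd}
\end{equation}
For $L=1$, the logarithm is the bound-state counterpart of the infrared pole of Ref.~\cite{NQS2}. Appendix B confirms Eq.~(\ref{odd}) by a direct evaluation of the loop integral.

\emph{Even $L\ge2$.} One exchange gives exactly zero, because the octet-to-singlet element of $V$ is odd in $\bm r$ and ${\cal H}_0$ conserves the parity of the pair. At second order, the parts even in $\bm q$ are
\begin{equation}
\langle{\bf1}|\Omega^2|{\bf8}\rangle_{\rm even}=\alpha^2\zeta\,d_N\,u_-^2,\qquad
\langle{\bf1}|\Omega^2|{\bf1}\rangle=\alpha^2\zeta^2u_-^2 .
\end{equation}
The leading coefficient of $P_l$ is $k_l$, so the coefficient of $P_L$ in $P_lP_{L-l}$ is $k_lk_{L-l}/k_L$. Squaring the odd part of $\sum_lk_lx^l=(1-2x)^{-1/2}$ gives
\begin{equation}
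b_L\equiv\sum_{l\ {\rm odd}}k_lk_{L-l}=\frac12\left[2^L-\binom{L}{L/2}\right]>0 .
\end{equation}
It follows that
\begin{equation}
f=-\frac{\alpha^2\,\zeta\,d_N\,b_L\,{\cal P}_M}{2\,k_L\,w^{L+2}}\,\big[\ell^2+{\cal O}(\ell)\big],\qquad
\frac{\tilde f}{f}\to\frac{\zeta^2}{d_N}-\frac1N=\frac{N^2+2}{N(N^2-4)} .
\label{even}
\end{equation}

\subsubsection{Finiteness and positivity}

By Eqs.~(\ref{odd}) and (\ref{even}), $|f|^2$ and $|\tilde f|^2$ fall at least as fast as $\ell^2/K^4$ for every $L\ge1$. The integrals (\ref{W}) therefore converge at large $K$.

For bounded $K$ we do not use perturbation theory. The channel states are orthonormal eigenstates of ${\cal H}$ with energy $3K^2/4-\kappa^2$. Bessel's inequality for the vector $e^{-t{\cal H}/2}|0,{\bf8}\rangle$, with $t>0$, gives
\begin{equation}
\sum_M\int\frac{d^3K}{(2\pi)^3}\,e^{-t(3K^2/4-\kappa^2)}\,|f|^2\le\langle0,{\bf8}|e^{-t{\cal H}}|0,{\bf8}\rangle .
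\label{heat}
\end{equation}
The color matrices are bounded by some constant $C$. The Dyson series of the right-hand side is thus dominated, term by term, by that of a scalar Hamiltonian with potential $-C\alpha\sum_{i<j}1/|\bm x_i-\bm x_j|$. This potential belongs to the Kato class, for which the heat kernel at $t>0$ is bounded and continuous~\cite{Simon}. Hence $f$ is locally square integrable, and the same argument applies to $\tilde f$.

Equations~(\ref{odd}) and (\ref{even}) also show that neither amplitude vanishes identically. We conclude that, for all $L\ge1$,
\begin{equation}
0<w_1<\infty,\qquad 0<w_2<\infty,\qquad w_3^2\le w_1w_2 .
\label{pos}
\end{equation}

The same formulas explain why the calculations cited in Sec.~I do not contain this term. If the bound state is expanded about the origin before the phase-space integral is done, only the tails (\ref{odd}) and (\ref{even}) appear. They first enter the cross section at relative order $\alpha_s^2$ for odd $L$ and $\alpha_s^4$ for even $L$. Their integrals have power divergences at $K\to0$, which dimensional regularization discards. In the full problem these divergences are cut off at $K\sim\gamma$ and leave the finite term $\sigma_3$.

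\section{Results}

\subsection{Total and differential cross sections}

Let $\sigma_V^0$ and $\sigma_A^0$ be the massless Born cross sections for $e^+e^-\to Q\bar Q$ through the vector and axial quark currents. They include the photon, the $Z^0$ and their interference. In the normalization of Eq.~(\ref{spinsum}), the squared Born amplitude is $2s$ for each transverse polarization. The ratio of $d\Phi_2$ to the massless phase space is $\sqrt{(s-4m^2)(s-16m^2)}/s$.

We combine Eqs.~(\ref{fact}), (\ref{ps}) and (\ref{spinsum}), and multiply by two for the charge-conjugate cluster. Using $6a_-^2=s-16$ and $a_+^2(1-2\tau)=a_-^2$, and restoring $m$, we obtain
\begin{equation}
\sigma_3^{(S)}=\frac{\pi^2\alpha_s^2C_F}{8m^6}\left(1-\frac{16m^2}{s}\right)^{3/2}\left(1-\frac{4m^2}{s}\right)^{1/2}
\left[\sigma_V^0\Big({\cal N}^{(S)}_{VT}+\tfrac12{\cal N}^{(S)}_{VL}\Big)
+\frac{s-16m^2}{s-4m^2}\,\sigma_A^0\Big({\cal N}^{(S)}_{AT}+\tfrac12{\cal N}^{(S)}_{AL}\Big)\right].
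\label{sigma3}
\end{equation}
The forms ${\cal N}$ are given by Eq.~(\ref{N}) and Table~\ref{tabc}, with $s\to s/m^2$. For $S=1$ the result is summed over $J$. It holds for $s-16m^2\gg m^2v^2$, where the two clusters occupy separate regions of phase space.

Both cross sections are strictly positive. For $S=0$, the rows VL and AT are positive multiples of $W_2$. For $S=1$, the vectors $(c_x,c_y,c_z)$ and $(\tilde c_x,\tilde c_y,\tilde c_z)$ are linearly independent in the rows VT and AT, so the forms are positive definite. Together with Eqs.~(\ref{scal}) and (\ref{pos}), this establishes Eq.~(\ref{main}). In particular,
\begin{equation}
\frac{\sigma_3}{\sigma_2}\sim v\quad(L=1),\qquad
\frac{\sigma_3}{\sigma_2}\sim\frac1v\quad(L=2),\qquad
\frac{\sigma_3}{\sigma_2}\sim v^{3-2L}\quad\text{in general}.
\end{equation}

For $Z^0$ exchange and $N=3$, Eq.~(\ref{sigma3}) can be written as
\begin{equation}
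\sigma_3^{(S)}=\frac{\pi^2\alpha_s^2}{6m^6}\,(\sigma_V^0+\sigma_A^0)\left(C_1W_1+C_2W_2+C_3W_3\right).
\label{Ck}
\end{equation}
Table~\ref{tabC} lists the coefficients at the $Z^0$ peak for the inputs of Ref.~\cite{Sun}.

\begin{table}[htb]
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
 & \multicolumn{3}{c||}{$S=1$} & \multicolumn{3}{c|}{$S=0$}\\
\hline
 & $C_1$ & $C_2$ & $C_3$ & $C_1$ & $C_2$ & $C_3$\\
\hline\hline
$m_c=1.5$ GeV & $10.92$ & $4.71$ & $3.00$ & $5\times10^{-6}$ & $6.21$ & $0.004$\\
\hline
$m_b=4.9$ GeV & $10.26$ & $4.47$ & $2.97$ & $0.0015$ & $5.79$ & $0.104$\\
\hline
$m^2/s\to0$ & $11$ & $19/4$ & $3$ & $0$ & $25/4$ & $0$\\
\hline
\end{tabular}
\caption{Coefficients in Eq.~(\ref{Ck}) for $\sqrt s=m_Z=91.1876$ GeV and $\sin^2\theta_w=0.2312$.}
\label{tabC}
\end{table}

At this order the kinematics is that of a two-body reaction. The quarkonium carries two thirds of the cluster momentum, so its energy spectrum has a peak at
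\begin{equation}
E_H=\frac{s+8m^2}{3\sqrt s},
\end{equation}
with relative width of order $v$. At the $Z^0$ peak this is $30.5$ GeV for charmonium and $31.1$ GeV for bottomonium.

The distribution in the polar angle $\theta$ follows from Eq.~(\ref{sigma3}) by weighting the T terms with $\frac38(1+\cos^2\theta)$ and the L terms with $\frac34\sin^2\theta$. The vector-axial interference is odd in $\cos\theta$ and cancels between the two conjugate clusters by CP invariance. The energy and the angle together fix the transverse momentum and rapidity distributions.

For $s\gg m^2$, the result adds a term ${\cal F}^{(S)}\delta(z-2/3)$ to the heavy quark fragmentation function at a scale of order $m$, with
\begin{equation}
{\cal F}^{(0)}=\frac{\pi^2\alpha_s^2C_F}{16m^6}\,\frac{25}4W_2,\qquad
{\cal F}^{(1)}=\frac{\pi^2\alpha_s^2C_F}{16m^6}\left(11W_1+\frac{19}4W_2+3W_3\right).
\label{frag}
\end{equation}

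The normalization and the spin algebra can be checked against known $S$-wave results. If $V$ is switched off, an $S$-wave state has $f=0$ and $\tilde f=\zeta R(0)/\sqrt{4\pi}$. For $N=3$, Eq.~(\ref{frag}) then gives
\begin{equation}
\frac{d{\cal F}}{dK}=\frac{\alpha_s^2|R(0)|^2K^2}{432\pi m^6}\times
\begin{cases}19&({}^3S_1),\\ 25&({}^1S_0).\end{cases}
\label{check}
\end{equation}
In Ref.~\cite{BCY}, the fragmentation probability is $8\alpha_s^2|R(0)|^2/(27\pi)$ times an integral of $D/(s'-1)^4$ over the virtuality $s'$ and over $z$, in units $m=1$. At the threshold $s'=9$, $z=2/3$, Eqs.~(15) and (19) of that paper give $D=304/3$ for $J/\psi$ and $D=400/3$ for $\eta_c$. The measure there is $ds'\int dz=6K^2dK$. Both entries of Eq.~(\ref{check}) are reproduced.

\subsection{Spin relations}

\emph{Triplet states.} The source is rotationally invariant, so $f$ and $\tilde f$ are proportional to $Y_{LM}^*(\hat{\bm K})$. After the integration over $\hat{\bm K}$, the orbital density matrix is a multiple of the identity and is uncorrelated with the spins. The Clebsch-Gordan sum then gives, at any energy,
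\begin{equation}
\sigma_3({}^3L_J)=\frac{2J+1}{3(2L+1)}\,\sigma_3^{(1)} .
\label{count}
\end{equation}
This pattern differs from the two-body one.
\begin{itemize}
\item For $P$ waves, Ref.~\cite{Sun} finds the color-singlet cross sections $0.332$, $0.366$ and $0.144$ pb for $\chi_{c0}$, $\chi_{c1}$ and $\chi_{c2}$. The new term is in the ratio $1:3:5$. It breaks the near degeneracy of $J=0$ and $J=1$ at order $v$, and is relatively largest for $J=2$.
\item For $D$ waves, the color-singlet fragmentation probabilities of Ref.~\cite{CY} are in the ratio $1:1.58:0.73$ for $J=1,2,3$. The limit of the full cross sections as $v\to0$ is instead $3:5:7$.
\end{itemize}

\emph{Singlet against triplet.} At high energy we can complete the square in Eq.~(\ref{frag}):
\begin{equation}
11W_1+\frac{19}4W_2+3W_3=11\left\|f+\frac3{22}\tilde f\right\|^2+\frac{50}{11}W_2 .
\end{equation}
For any three-body dynamics that conserves the heavy quark spins, this implies
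\begin{equation}
\frac{\sigma_3^{(0)}}{\sigma_3^{(1)}}\le\frac{11}8 .
\label{bound}
\end{equation}
For $N=3$ and $\gamma\ll K\ll m$, Eqs.~(\ref{odd}) and (\ref{even}) give $\tilde f/f\to-1/3$ and $11/15$. The ratio at fixed $K$ then tends to $25/379\simeq0.07$ for odd $L$ and to $3025/14179\simeq0.21$ for even $L$.

\emph{Large $N$.} Let $N\to\infty$ at fixed $N\alpha$. By Eq.~(\ref{color}), ${\cal H}$ becomes diagonal in color. In the state $|{\bf1}\rangle$ only the pair $(23)$ interacts, and in $|{\bf8}\rangle$ only the pair $(13)$ does. The off-diagonal element is of order $1/N$. Hence
\begin{equation}
f=\frac\alpha2\Big\langle\psi,\bm K\Big|\left(\frac1{r_{12}}-\frac1{r_{13}}\right)
\left(\frac{3K^2}{4m}-\frac{\kappa^2}{m}-{\cal T}+\frac{N\alpha}{2r_{13}}+i0\right)^{-1}\Big|0\Big\rangle={\cal O}(1/N),
\label{largeN}
\end{equation}
where ${\cal T}$ is the kinetic energy operator and $r_{ij}=|\bm x_i-\bm x_j|$. A source in the state $|{\bf1}\rangle$ needs two color transitions to give a bound state with $L\ge1$. It follows that $\tilde f={\cal O}(1/N^2)$, and at high energy
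\begin{equation}
\frac{\sigma_3^{(0)}}{\sigma_3^{(1)}}={\cal O}(1/N^2).
\end{equation}
The reason is that the pair which recombines is mostly the one created by the gluon, and at threshold that pair is a pure spin triplet. For $L\ge2$ and large $N$, there is therefore no analogue of the $\eta_c$--$J/\psi$ degeneracy.

\subsection{Size of the effect and uncertainties}

We have not evaluated the numbers $w_k$. Doing so requires a numerical solution of the three-body problem (\ref{ham}) or, at large $N$, a numerical integration of Eq.~(\ref{largeN}). The power counting and Eqs.~(\ref{count}) and (\ref{bound}) do not depend on their values.

The large-$K$ tail gives an indication of the size. For the lowest $P$-wave level, with the small octet potential dropped, Appendix B gives
\begin{equation}
\sum_M|f|^2\simeq\frac{3|R'(0)|^2}{4\pi}\,\frac{\alpha^2\zeta^2}{m^2w^4}\,(\pi^2+x^2),\qquad
x=\ln\frac{9K^2}{4\gamma^2}-\frac72,\qquad w=\frac{3K}{2m}.
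\label{tail}
\end{equation}
We insert this in Eq.~(\ref{frag}) with $\tilde f=-f/3$ and integrate over $K>K_0$:
\begin{equation}
{\cal F}^{(1)}(K>K_0)\simeq\frac{379\,\alpha_s^2\alpha^2|R'(0)|^2}{6561\,\pi\,m^4K_0}\left[\pi^2+4+(x_0+2)^2\right],
\end{equation}
where $x_0=x(K_0)$. The two-body color-singlet probability, summed over $J$, is $0.13\,\alpha_s^2|R'(0)|^2/m^5$~\cite{Yuan}. For $K_0=4\gamma$ the ratio of the two is about $1.0\,\alpha$, and the region $K<K_0$ can only add to it. This is an estimate and not a bound, since Eq.~(\ref{tail}) has corrections of order $\gamma/K$. It suggests that the order-$v$ term has no small numerical coefficient.

Our derivation is at leading order in the three-body region and assumes weak coupling. It is not an all-orders factorization proof. Excited charmonium and bottomonium are not Coulombic, and for them the $W_k$ should be treated as nonperturbative parameters. Table~\ref{tabc} is unchanged in that case, and Eqs.~(\ref{count}) and (\ref{bound}) need only a local source and heavy quark spin symmetry. For $S$ waves the integrals (\ref{W}) require ultraviolet subtractions and the effect is of relative order $v^3$; we have not treated that case. The channel $H+gg$ has no heavy spectator and is unaffected.

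\section{Summary}

We have calculated the contribution to $e^+e^-\to H+Q\bar Q$ from the region where three heavy particles are created with small relative velocities. For weakly coupled quarkonium it is finite, strictly positive and of order $\alpha_s^2v^6$ for every $L\ge1$. Its dependence on the collision energy and on the spin is given by Eq.~(\ref{sigma3}), in terms of three matrix elements.

For $P$ waves this term precedes the order-$v^2$ corrections and is formally as large as the NLO QCD corrections. For $L\ge2$ it exceeds the usual leading-order cross section by the factor $v^{3-2L}$. Its signatures at a $Z$ factory are a peak in the quarkonium energy near $m_Z/3$, an open heavy quark of nearly the same velocity as the quarkonium, and triplet yields proportional to $2J+1$. A numerical evaluation of the three matrix elements would turn Eq.~(\ref{sigma3}) into an absolute prediction.

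\appendix

\section{Reduction of the short-distance amplitudes}

We use the Dirac representation and denote upper and lower components by $u$ and $l$. The spinors are
\begin{equation}
\bar u_{1,2}=\sqrt2\,(\xi_{1,2}^\dagger,0),\qquad
v_3=\sqrt2\binom0{\eta_3},\qquad
v_4=\binom{-a_-\sigma_z\eta_4}{a_+\eta_4},
\end{equation}
so that $J^\mu=(0,2\bm j)$. Write $\Sigma=j_x\sigma_x+j_y\sigma_y$.

In Eq.~(\ref{AI}) we use $\bar u_1\slashed J(3\slashed p+1)=-2\bar u_1\slashed J$ and $(-\slashed p'+1)\slashed Jv_4=-2\,p'\!\cdot\!J\,v_4$. This gives
\begin{equation}
{\cal A}_{\rm I}=\frac{\sqrt2}8\,\xi_1^\dagger\left[\bm\sigma\!\cdot\!\bm j\,(\Gamma v_4)_l-\tau\,(\Gamma Z)_u\right],\qquad
Z=(\gamma^0\slashed J+p'\!\cdot\!J)v_4=2\binom{-a_+(\Sigma+Ej_z\sigma_z)\,\eta_4}{a_-\big(\Sigma\sigma_z+(E+2)j_z\big)\eta_4}.
\end{equation}
With $\eta_4$ suppressed, the required components are
\begin{equation}
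\begin{array}{lll}
{\rm VT}:&(\Gamma v_4)_l=a_-\sigma_z\sigma_x,&(\Gamma Z)_u=-2a_-\sigma_x\big[\Sigma\sigma_z+(E+2)j_z\big],\\[3pt]
{\rm VL}:&(\Gamma v_4)_l=2a_-/\sqrt s,&(\Gamma Z)_u=4a_-\big[-(E+2)\Sigma+(2E+3)j_z\sigma_z\big]/\sqrt s,\\[3pt]
{\rm AT}:&(\Gamma v_4)_l=a_+\sigma_x,&(\Gamma Z)_u=2a_+\sigma_x\big[\Sigma+Ej_z\sigma_z\big],\\[3pt]
{\rm AL}:&(\Gamma v_4)_l=-4a_+\sigma_z/\sqrt s,\quad&(\Gamma Z)_u=4a_+(E+1)\big[\Sigma\sigma_z-j_z\big]/\sqrt s .
\end{array}
\end{equation}

In Eq.~(\ref{AII}) let $l=p+p'$. The Dirac equation and $l\cdot J'=0$ give
\begin{equation}
{\cal A}_{\rm II}=\frac{\tau^2}8\,\bar u_2\{\slashed J'\slashed l,\Gamma\}v_3,\qquad
\slashed J'\slashed l=-i\bm\sigma\!\cdot\!\bm B+\gamma_5\,\bm\sigma\!\cdot\!\bm D,
\end{equation}
with $\bm B=\bm J'\times\bm l$ and $\bm D=l^0\bm J'-J'^0\bm l$. Taking the upper-right block of the anticommutator, we get
\begin{equation}
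{\cal A}_{\rm II}^V=\frac{i\tau^2}2\,j_0\,\bm B\!\cdot\!\bm\epsilon,\qquad
{\cal A}_{\rm II}^A=\frac{i\tau^2}2\,\bm j\!\cdot\!\left(\bm D\times\bm\epsilon-\epsilon^0\bm B\right).
\end{equation}
Explicitly,
\begin{equation}
\bm J'=\sqrt2\,a_+\xi_1^\dagger\bm\sigma\eta_4,\qquad
\bm B=-P\,\bm J'\times\hat{\bm z},\qquad
\bm D_\perp=\bm J'_\perp/\tau,\qquad D_z=2J'_z .
\end{equation}

We now write both amplitudes in the form (\ref{X}), with the matrices $U$ of Table~\ref{tabc}. We extract $a_-$ for the vector current and $a_+$ for the axial current. The coefficients are
\begin{equation}
\begin{array}{lll}
 &{\cal A}_{\rm I}&{\cal A}_{\rm II}\\[2pt]
{\rm VT}:&(0;\,1-2\tau,\,1+2\tau,\,3+2\tau)\qquad&(-4\tau;\,0,0,0)\\[2pt]
{\rm VL}:&\sqrt s\,\tau\,(0;\,1,1,-1)&0\\[2pt]
{\rm AT}:&(0;\,1-2\tau,\,1+2\tau,\,3-2\tau)&(0;\,0,\,-8\tau^2,\,-4\tau)\\[2pt]
{\rm AL}:&(8/\sqrt s)\,(0;\,1,1,0)&-(16\tau/\sqrt s)\,(0;\,1,1,0).
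\end{array}
\end{equation}
Their sums give Table~\ref{tabc}.

Both axial amplitudes contain the factor $1-2\tau$ and so vanish at $s=16$. This checks the relative sign of ${\cal A}_{\rm I}$ and ${\cal A}_{\rm II}$, because a color-singlet $QQ\bar Q\bar Q$ system at rest has no state with $J^{PC}=1^{++}$.

\section{The one-exchange amplitude}

We evaluate $f$ at first order in $V$ with the octet potential dropped. That potential is $1/(N^2-1)$ of the singlet one in magnitude, and by Sec.~II it does not affect the coefficient of $\ell$.

If the exchanged momentum is $\bm l$, the energy denominator is $-[l^2-\bm l\cdot(\bm w\mp\bm q)+\Delta]$, with $\Delta=q^2+\kappa^2$. The two signs refer to exchange with particles $2$ and $3$. Denoting the momentum-space wave function by $\phi$, we have
\begin{equation}
f=-\frac{\alpha\zeta}2\int\frac{d^3q}{(2\pi)^3}\,\phi^*(\bm q)\left[I(|\bm w-\bm q|)-I(|\bm w+\bm q|)\right],
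\end{equation}
where
\begin{equation}
I(u)=\int\frac{d^3l}{(2\pi)^3}\frac{4\pi}{l^2\,(l^2-\bm l\cdot\bm u+\Delta-i0)}
=\int_0^1\frac{dy}{2\sqrt{y\Delta-y^2u^2/4-i0}}
=\frac1u\left[\pi+i\ln\frac{u^2}\Delta+{\cal O}\!\left(\frac\Delta{u^2}\right)\right].
\end{equation}
Since $\phi\sim q^{-L-4}$ at large $q$, the term of degree $L$ in $q/w$ is integrable. The region $q\sim w$ contributes only at relative order $\gamma/w$. The logarithmic part of the result is Eq.~(\ref{odd}).

For $L=1$ we also keep the constant:
\begin{equation}
f=-\frac{\alpha\zeta}{w^2}\int\frac{d^3q}{(2\pi)^3}\,\phi^*(\bm q)\;\bm q\!\cdot\!\hat{\bm K}
\left[\pi+i\left(\ln\frac{w^2}{q^2+\kappa^2}-2\right)\right].
\end{equation}
The lowest $P$-wave level has $\kappa=\gamma/2$ and $\phi\propto q\,Y_{1M}/(q^2+\kappa^2)^3$, so the radial weight is $q^4dq/(q^2+\kappa^2)^3$. With this weight the mean of $\ln(1+q^2/\kappa^2)$ is $\Psi(3)-\Psi(1/2)=3/2+2\ln2$, where $\Psi$ is the digamma function. The bracket therefore averages to $\pi+i[\ln(w^2/\gamma^2)-7/2]$, which gives Eq.~(\ref{tail}).

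\end{document}
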